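\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}}
\newcommand{\pf}[1]{\par\smallskip\noindent{\bf #1.}}

\begin{document}
\title{An exact stationary criterion for the local solvability of\\ an inhomogeneous fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a necessary and sufficient condition, with no loss of constants, for the local-in-time solvability of $\partial_tu+(-\Delta)^{\theta/2}u=u^p+\mu$, $u(0)=0$. Here $\mu$ is a nonnegative measure which is bounded, or bounded away from zero, near infinity. The condition is that the stationary problem be solvable in small balls, and it can be written as an explicit inequality. It is valid for $p>3/2$ and for $p\le N/(N-\theta)$, and the exponent $3/2$ is optimal. For $\theta=2$ we determine all exponents for which it is valid.
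\end{abstract}
\noindent{\it MSC:} 35A01; 35K58; 35R11; 35J61\\
{\it Keywords:} Semilinear heat equation; Fractional Laplacian; Inhomogeneous term; Hardy inequality

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{P}
\partial_tu+Lu=u^p+\mu\quad\mbox{in }\R^N\times(0,T),\qquad u(0)=0\quad\mbox{in }\R^N,
\end{equation}
where $L:=(-\Delta)^{\theta/2}$, $N\ge1$, $0<\theta\le2$, $p>1$ and $\mu$ is a nonnegative Radon measure in $\R^N$. Set $p':=p/(p-1)$ and $m:=\theta/(p-1)$. Let $p_*:=N/(N-\theta)$ if $\theta<N$ and $p_*:=\infty$ otherwise.

Hisa, Ishige and Takahashi \cite{HIT} proved the following.
\begin{itemize}
\item[(a)] Local solvability forces $\sup_x\mu(B(x,\sigma))\le\gamma\sigma^{N-\theta p'}$ for small $\sigma$, with a logarithmic improvement if $p=p_*$. If $p<p_*$, local solvability is equivalent to $\sup_x\mu(B(x,1))<\infty$.
\item[(b)] Let $\mu_c:=|x|^{-\theta p'}$ if $p>p_*$ and $\mu_c:=|x|^{-N}[\log(e+1/|x|)]^{-N/\theta}$ if $p=p_*$. Then the problem with $\mu=\gamma\mu_c+C_0$ is locally solvable for small $\gamma$ and is not for large $\gamma$.
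\end{itemize}
The sufficient conditions were extended to small data in weak Zygmund and weak Lebesgue spaces by Ishige, Kawakami and Takada \cite{IKT}, and in Besov--Lorentz--Morrey spaces by Oka \cite{Oka}. For related elliptic and parabolic problems there are capacitary criteria \cite{AP,DP,KV,Ng}. All these results leave an unspecified constant factor between necessity and sufficiency when $p\ge p_*$. The duality theorem of Baras and Pierre \cite{BP} loses no constant, but for a parabolic problem it involves all space-time test functions on a prescribed time interval.

One would like an exact condition that involves only the space variable, as $\mu$ does. For {\it global} solutions in bounded domains, a result of this type is the equivalence with the stationary problem in \cite{BCMR}. In this paper we show that a local counterpart holds, threshold cases included, and that its validity depends on $p$.

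\begin{definition}
A nonnegative $u\in L^p_{loc}(\R^N\times[0,T))$ is a solution to \eqref{P} in $\R^N\times[0,T)$ if
$$\iint u(-\partial_t\varphi+L\varphi)\,dx\,dt=\iint u^p\varphi\,dx\,dt+\iint\varphi\,d\mu\,dt,$$
with absolutely convergent integrals, for all $\varphi\in C_0^\infty(\R^N\times[0,T))$.
\end{definition}
Let $G_B$ be the Green operator of $L$ in a ball $B$, with zero exterior condition. We compare three statements.
\begin{itemize}
\item[(A)] Problem \eqref{P} has a solution in $\R^N\times[0,T)$ for some $T>0$.
\item[(B)] There is $r>0$ such that, for every ball $B$ of radius $r$, the stationary problem $v=G_B[v^p+\mu]$ has a nonnegative solution $v\in L^p(B)$.
\item[(C)] There is $r>0$ such that every nonnegative $\zeta\in C_0^\infty(\R^N)$ supported in a ball of radius $r$ satisfies
$$\int\zeta\,d\mu\le J(\zeta):=\frac{p-1}{p^{p'}}\int_{\{\zeta>0\}}(L\zeta)_+^{p'}\,\zeta^{1-p'}\,dx.$$
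\end{itemize}
We make one assumption at infinity.
\begin{itemize}
\item[(H)] For some $C_0>0$, either $\mu\le C_0$ outside a compact set, or $\mu\ge C_0$ outside a compact set.
\end{itemize}
It holds for every compactly supported measure, and for the sum of any measure and a positive constant.

For $\theta<N$ and $0<\alpha<N-\theta$ one has $L|x|^{-\alpha}=\lambda_N(\alpha)|x|^{-\alpha-\theta}$, where
\begin{equation}\label{lam}
\lambda_N(\alpha):=2^\theta\varGamma_\theta\Big(\frac\alpha2\Big)\varGamma_\theta\Big(\frac{N-\theta-\alpha}2\Big),\qquad\varGamma_\theta(s):=\frac{\Gamma(s+\theta/2)}{\Gamma(s)}.
\end{equation}
With $n:=(N-\theta)/2$, the number $\lambda_N(n)$ is the best constant in Hardy's inequality for $L$ (see \cite{FLS}). The function $\lambda_N$ decreases to $0$ on $[n,2n)$. Hence there is exactly one $p_H\in(p_*,p_S)$, where $p_S:=(N+\theta)/(N-\theta)$, such that $p\lambda_N(m)=\lambda_N(n)$ for $p=p_H$. For $\theta=2$,
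$$p_H=\frac{N+2\sqrt{N-1}}{N-4+2\sqrt{N-1}},$$
an exponent known from the theory of singular solutions (see \cite{CL}).

\begin{theorem}\label{T1}
Assume {\rm(H)} and one of the following:
$$\mbox{\rm(i)}\ \ p>3/2;\qquad\mbox{\rm(ii)}\ \ p\le p_*;\qquad\mbox{\rm(iii)}\ \ \theta=2,\ N\ge3\mbox{ and }p\le p_H.$$
Then {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent. In particular, this holds for all $p>1$ if $N\le3\theta$.
\end{theorem}
\begin{theorem}\label{T2}
Let $\theta<N$ and $p_H<p\le3/2$. Then there is a nonnegative, compactly supported $\mu\in L^1(\R^N)$ for which {\rm(A)} holds, while {\rm(B)} and {\rm(C)} fail.
\end{theorem}
The range in Theorem~\ref{T2} is nonempty whenever $N\ge5\theta$. For the Laplacian the two theorems give a complete answer.
\begin{corollary}\label{C1}
Let $\theta=2$. Then {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent for all $\mu$ satisfying {\rm(H)} if and only if $N\le7$, or $N\ge8$ and $p\notin(p_H,3/2]$.
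\end{corollary}
Theorem~\ref{T1} shows that solvability depends only on the singularities of $\mu$, even at the threshold.
\begin{corollary}\label{C2}
Under the assumptions of Theorem~{\rm\ref{T1}}, {\rm(A)} for $\mu$ implies {\rm(A)} for $\mu+C_0$, for every $C_0>0$. If $\mu$ has compact support, then {\rm(A)} holds if and only if every point has a neighborhood $\Omega$ such that {\rm(A)} holds for $\mu|_\Omega$.
\end{corollary}
It also detects the second term of the strongest singularity.
\begin{corollary}\label{C3}
Let $\theta=2$, $N\ge3$, $p>p_*$ and $p\notin(p_H,3/2]$. Set $\lambda:=m(N-2-m)$, $b:=N-2-2m$, $A:=(\lambda/p)^{1/(p-1)}$ and $d:=p(p-1)A^{p-2}$. Let $(k,\kappa_*):=(2,b^2/(2d))$ if $p\ne p_S$ and $(k,\kappa_*):=(4,18/d)$ if $p=p_S$. For $\kappa\ge0$ let
$$\mu=|x|^{-2p'}\big((p-1)A^p+\kappa|\log|x||^{-k}\big)\one_{\{|x|<1/2\}}.$$
Then {\rm(A)} holds if and only if $\kappa\le\kappa_*$.
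\end{corollary}
\begin{remark}
{\rm(i) Condition (C) is the test function inequality behind (a) (see \cite[Lemma~2.1]{HIT} and \cite{KK}), with the optimal constant and without the term containing $T$. The equivalence of (B) and (C) is a version of the duality in \cite{BP}. What is new is their relation to (A).

\noindent(ii) Assumption (H) cannot be dropped; see Remark~\ref{RH}.

\noindent(iii) We do not decide the case $0<\theta<2$, $p_*<p\le\min\{p_H,3/2\}$. It occurs only if $N>3\theta$.}
\end{remark}

The exponent $3/2$ arises as follows. A time average $v$ of a solution is a stationary supersolution up to an error of order $v^{2-p}$. Lowering $v$ by a constant gains $v^{p-1}$, which dominates the error exactly when $p>3/2$. In the other direction, we compare the parabolic solution with the stationary solutions in all small balls at once. This is done by an iteration of De Giorgi type, which again closes for $p>3/2$. For smaller $p$, both directions rest on a Hardy inequality satisfied by every supersolution. We prove it by Hedberg's splitting \cite{He} if $p=p_*$, and by a gradient maximum principle in the manner of Cheng and Yau \cite{CY} if $\theta=2$. For $p>p_H$ unstable supersolutions exist, and they lead to Theorem~\ref{T2}.

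Section~2 collects preliminary facts and treats $p<p_*$. Section~3 contains the Hardy inequality. Theorem~\ref{T1} is proved in Sections~4 and 5, and Theorem~\ref{T2} in Section~6.

\section{Preliminaries}
We write $B_r:=B(0,r)$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, $S(t):=e^{-tL}$, $\|f\|_{L^q_{uloc}}:=\sup_x\|f\|_{L^q(B(x,1))}$ and $\E(f):=\|L^{1/2}f\|_{L^2}^2$. If $\theta<N$, then $I:=L^{-1}$ is the Riesz potential. For $0<\ep<1$, $f^\ep$ is the standard mollification of $f$ in $x$. The letters $C$ and $c$ denote positive constants. Conditions (A), (B), (C) and (H) are invariant under $\mu\mapsto\ell^{m+\theta}\mu(\ell\,\cdot)$. We use the following standard facts.
\begin{itemize}
\item[(P1)] If $\Phi$ is convex, then $L\Phi(f)\le\nabla\Phi(f)\cdot Lf$. If $\zeta\ge0$, then $L\zeta\le0$ on $\{\zeta=0\}$.
\item[(P2)] Let $\theta<N$. Averaging Green's formula in $B(x,s)$ (see \cite{Bu}) over $s\in(\rho/2,\rho)$ gives
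$$g=\gamma_\rho*g+\Gamma_\rho*Lg,\qquad g\in C^\infty\cap L^\infty,$$
where $0\le\gamma_\rho\le C\rho^\theta(\rho+|x|)^{-N-\theta}$ and $0\le\Gamma_\rho\le C|x|^{\theta-N}\one_{B_\rho}$.
\item[(P3)] Let $\theta<N$, and let $q$ be smooth with $0<q\le C\langle x\rangle^{-b}$ for some $b>\theta$. Then $\kappa:=\inf\E(f)/\int qf^2$ is positive, and there is a smooth $\phi\asymp\langle x\rangle^{\theta-N}$ with $\phi=\kappa I[q\phi]$. Indeed, a nonnegative minimizer exists because $q\in L^{N/\theta}$, and its boundedness and decay follow by iterating the equation.
\end{itemize}

A {\it supersolution for $\mu$ in $\Omega$} is a nonnegative $v\in L^p_{uloc}$ with $Lv\ge v^p+\mu$ in ${\mathcal D}'(\Omega)$. By (P1), $v$ may be replaced by $0$ outside $\Omega$. By Jensen's inequality, $v^\ep$ is a supersolution for $\mu^\ep$ in a slightly smaller set.

Suppose $v\ge0$, $\nu\ge0$, $M\ge0$ and $Lv+M\ge v^p/2+\nu$ in $B_{2r}$. Testing with $\chi^k$, where $\chi$ is a cutoff function and $k\ge p'$, and using (P1) and Young's inequality, we get
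\begin{equation}\label{apr}
\int_{B_{3r/2}}v^p\,dx+\nu(B_{3r/2})\le C(r^{N-m-\theta}+Mr^N).
\end{equation}

\begin{lemma}\label{L21}
Each of {\rm(B)} and {\rm(C)} is equivalent to

\noindent{\rm(B$'$)} there is $r>0$ such that every ball of radius $r$ carries a supersolution for $\mu$.

\noindent Moreover, {\rm(B$'$)} implies {\rm(C)} with the same $r$.
\end{lemma}
\pf{Proof} Clearly (B) implies (B$'$). Conversely, let $v$ be a supersolution in a neighborhood of $\overline B$. The maximum principle gives $v^\ep\ge G_B[(v^p+\mu)^\ep]$, and hence $v\ge G_B[v^p+\mu]$. Monotone iteration then yields (B).

Put $F(v,\zeta):=\int(vL\zeta-v^p\zeta)\,dx-\int\zeta\,d\mu$. Maximizing the integrand pointwise, we obtain
\begin{equation}\label{dual}
\sup_{v\ge0}F(v,\zeta)=J(\zeta)-\int\zeta\,d\mu .
\end{equation}
The supremum may be restricted to bounded $v$ vanishing on $\{\zeta=0\}$. Thus (B$'$) implies (C).

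Assume (C). Let $B$ have radius $r$ and let $B'$ be the concentric ball of radius $r/2$. Take a cutoff $\zeta_0=\chi^k\in C_0^\infty(B)$ equal to $1$ in $B'$. Let $\zeta_1,\zeta_2,\dots$ be a $C^2$-dense sequence of nonnegative functions in $C_0^\infty(B')$. For each $l\ge1$, the set of $y\in\R^{l+1}$ such that $y_i\le F(v,\zeta_i)$, $0\le i\le l$, for some bounded $v\ge0$ is convex. Its closure contains $0$. Otherwise a separating hyperplane would give $a_i\ge0$ with $\sup_vF(v,\sum a_i\zeta_i)<0$, contrary to \eqref{dual} and (C).

Hence there are $v_l\ge0$ with $F(v_l,\zeta_i)\ge-1/l$ for $i\le l$. The inequality for $i=0$ bounds $v_l$ in $L^p(B')$. By (P1), the other inequalities persist for $v_l\one_{B'}$. Any weak limit point of $v_l\one_{B'}$ is a supersolution in $B'$. $\Box$

\begin{lemma}\label{L22}
{\rm(i)} Let $v\in L^p_{uloc}$ be nonnegative, with $v\ge c>0$ and $Lv+M\ge v^p+\mu$ in $B_r$. Then there is a supersolution for $\mu+1$ in $B_\rho$, where $\rho>0$ depends on $(r,c,M)$ but not otherwise on $v$ or $\mu$.

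\noindent{\rm(ii)} Under {\rm(H)}, {\rm(B)} for $\mu$ implies {\rm(B)} for $\mu+M$, for every $M>0$.
\end{lemma}
\pf{Proof} Fix $\psi\in C_0^\infty(B_1)$ with $0\le\psi\le1$, $\psi(0)=0$ and $L\psi(0)<0$. If $R<r$ is small, then $L[c\psi(\cdot/R)]\le-M-1$ near $0$. The function $v-c\psi(\cdot/R)$ proves (i).

For (ii) it suffices to verify the hypothesis of (i) with uniform constants around all points. In a ball where $\mu$ is bounded, take $v=1$. In a ball $B$ where $\mu\ge C_0$, the solution in (B) satisfies $v\ge C_0G_B1$. By (H), this covers all points outside a compact set. Cover that set by finitely many balls $\frac14B$, where $B$ has the radius in (B). For each of them, either $\mu(B)=0$ and we take $v=1$, or $v\ge G_B\mu\ge c>0$ in $\frac12B$. $\Box$

\begin{lemma}\label{L23}
If $u$ is a solution to \eqref{P} in $\R^N\times[0,T)$, then $\sup_x\mu(B(x,1))<\infty$, $\int_0^{T'}u^p\,dt\in L^1_{uloc}$ for $T'<T$, and
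\begin{equation}\label{I}
u(t)=\int_0^tS(t-s)[u(s)^p+\mu]\,ds\quad\mbox{a.e.}
\end{equation}
Conversely, if a nonnegative, a.e.\ finite function satisfies \eqref{I} with ``$\ge$'', then \eqref{P} has a solution on the same time interval.
\end{lemma}
\pf{Proof} The two bounds follow as in \eqref{apr}, with a space-time cutoff. For $\psi\in C_0^\infty(\R^N\times(0,T))$ let $\varphi(t):=\int_t^TS(s-t)\psi(s)\,ds$. This function and its derivatives are $O(\langle x\rangle^{-N-\theta})$, and so is $L[\chi(\cdot/R)\varphi]$, uniformly in $R\ge1$. Testing with $\chi(\cdot/R)\varphi$ and letting $R\to\infty$ gives \eqref{I}. For the converse, monotone iteration gives an a.e.\ finite solution of \eqref{I}. Such a function solves \eqref{P} by \cite[Lemma~3.1]{HIT}. $\Box$
\medskip

If $\mu\ne0$ and $\sup_x\mu(B(x,1))<\infty$, then $\mu^\ep$ is bounded together with its derivatives. We denote by $u_\ep$ the classical solution to \eqref{P} with $\mu^\ep$ in place of $\mu$. It exists as long as it stays bounded, and it is the minimal solution of the corresponding equation \eqref{I}. It is nondecreasing in $t$, continuous in $t$ with values in $L^\infty$, and positive and smooth in $x$ for $t>0$.

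\pf{Proof of Theorem~\ref{T1} with $\boldsymbol{p<p_*}$}
By Theorems~1.1 and 1.2 of \cite{HIT}, (A) is equivalent to $\sup_x\mu(B(x,1))<\infty$. By \eqref{apr}, (B) implies this bound. Conversely, let $\zeta\ge0$ be supported in a ball $B$ of radius $r$. Since $\zeta\le G_B[(L\zeta)_+]$ and $p<p_*$, H\"older's inequality gives $\|\zeta\|_\infty\le Cr^{\theta-N/p'}\|(L\zeta)_+\|_{p'}$. Hence $J(\zeta)\ge cr^{N-\theta p'}\|\zeta\|_\infty$. As $N<\theta p'$, the bound on $\mu$ implies (C). $\Box$
\medskip

In Sections~3--5 we may therefore assume $\mu\ne0$, $\theta<N$ and $p\ge p_*$. We distinguish two cases.
\begin{itemize}
\item {\it Case} I: $p>3/2$. We set $\beta:=0$.
\item {\it Case} II: $p\le3/2$, and either $p=p_*$, or $\theta=2$ and $p_*<p\le p_H$. We set $\beta:=(p-1)/2$.
\end{itemize}

\section{A Hardy inequality for supersolutions}
\begin{proposition}\label{PH}
In Case~{\rm II}, for every $M>0$ there are $r,\Lambda>0$ with the following property. If $0\le v\in C^\infty\cap L^\infty$, $\|v\|_{L^p_{uloc}}\le M$ and $Lv+M(1+v)\ge v^p$ in $B_1$, then
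\begin{equation}\label{Hardy}
\int(pv^{p-1}+v^\beta)f^2\,dx\le\E(f)+\Lambda\int f^2\,dx
\end{equation}
for all $f\in C_0^\infty(B_r)$.
\end{proposition}
\pf{Proof for $\boldsymbol{p=p_*}$}
Let $\chi\in C_0^\infty(B_1)$ be a cutoff equal to $1$ in $B_{3/4}$. Set $\nu:=\chi\cdot(Lv+M(1+v))\ge0$ and $h:=I\nu$. Then $\|\nu\|_1\le C$. The function $h-v-MI[\chi(1+v)]$ is $L$-harmonic in $B_{3/4}$ and bounded in $L^1_{uloc}$. By (P2) it is bounded in $B_{1/2}$. Thus $v\le h+C$ in $B_{1/2}$ and $\|h\|_{L^p(B_{1/2})}\le C$.

For $x\in B_{1/4}$ and $\rho<1/8$ put $A:=\int(\rho+|x-y|)^{\theta-N}\nu(y)\,dy$. The mean of $h$ over $B(x,\rho)$ is at most $CA$, and $A\le Ch(x)$. Moreover $h(y)\ge c(\rho/|x-y|)^{N-\theta}A$ for $|x-y|\ge\rho$. Integrating the $p$-th power over $\rho<|x-y|<1/4$ gives $A\le C\rho^{\theta-N}|\log\rho|^{-1/p}$.

Let $r$ be small and $\tau:=|\log4r|^{-1/p}$. Since $N>2\theta$, for $x\in B_r$ we have
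$$\psi(x):=I[h\one_{B_r}](x)\le C\int_0^{4r}\rho^{\theta-1}\min\{h(x),\tau\rho^{\theta-N}\}\,d\rho\le C\tau^{p-1}h(x)^{2-p}.$$
Hence $I[h^{p-1}\psi\one_{B_r}]\le C\tau^{p-1}\psi$. Schur's test gives $\int_{B_r}h^{p-1}f^2\le C\tau^{p-1}\E(f)$, and \eqref{Hardy} follows for small $r$. $\Box$
\medskip

In the rest of this section $\theta=2$, $p_*<p\le\min\{p_H,3/2\}$, and we fix $a\in(m,N-2)$. Put
$$\N_\tau[w]:=\Delta w-(1-\tau)p'\frac{|\nabla w|^2}w,\qquad\mbox{so that}\qquad\N_0[v^{1-p}]=(p-1)v^{-p}(-\Delta v).$$

\begin{lemma}\label{L31}
For every small $\delta>0$ there are $c,C>0$ with the following property. Let $r>0$, and let $W>0$ be smooth in $\R^N$ with $W\asymp|x|^{a(p-1)}$ at infinity. Assume
\begin{equation}\label{Wineq}
\N_\tau[W]\ge(1-\tau)(p-1),\qquad\mbox{where}\quad\tau:=\delta^2\min\{1,\sqrt W/r\}.
\end{equation}
Then $\int(pW^{-1}+cr^{-1}W^{-1/2}-Cr^{-2})f^2\le\int|\nabla f|^2$ for all $f\in C_0^\infty(\R^N)$.
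\end{lemma}
\pf{Proof} By scaling let $r=1$. Recall that $N=2n+2$, and set
$$K:=\frac{n^2}{m(2n-m)},\qquad j:=\frac n{m-n}.$$
The condition $p_*<p\le p_H$ means $\sqrt{2n+1}-1\le m-n<n$. It gives $K\ge p$ and $1<j<n+1$. Let $V:=K/W$, and define the following functions of $s:=\log V$:
$$\omega:=(1+e^{s/2})^{-1},\qquad\xi:=\delta^{3/2}\omega(1-2\omega),\qquad\log Z:=s+\delta\int_0^s\omega .$$
Since $Ve^\xi\ge V+c\sqrt V-C$, it suffices to prove $\int Ve^\xi f^2\le\int|\nabla f|^2$. Suppose that this fails. By (P3) there is $\phi\asymp\langle x\rangle^{2-N}$ with $-\Delta\phi=q\phi$, where $q=\kappa Ve^\xi$ and $\kappa<1$. The representation $\phi=I[q\phi]$ also gives $|\nabla\phi|\le C\langle x\rangle^{1-N}$.

\step1 Let $t:=\nabla\log Z=(1+\delta\omega)\nabla s$. Inequality \eqref{Wineq} implies
$$-\frac j2\Delta s\ge(1-C\tau)\Big[\frac{j-1}nV+\frac{n(j+1)}4|\nabla s|^2\Big],\qquad\tau\le C\delta^2\omega .$$
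Using $\omega'=-\omega(1-\omega)/2$ and $V\ge qe^{-\xi}$, we deduce that
\begin{equation}\label{Z}
\nabla q=(1+\alpha_1)qt,\qquad-\frac j2\Delta\log Z\ge\frac{j-1}n(1+\alpha_2)q+\frac{n(j+1)}4(1+\alpha_3)|t|^2,
\end{equation}
where, up to terms $O(\delta^2\omega)$,
$$\alpha_1=\xi'-\delta\omega,\qquad\alpha_2=\delta\omega-\xi,\qquad\alpha_3=-\delta\omega+\frac{j\,\delta\omega(1-\omega)}{n(j+1)}.$$
Note that $\xi=\delta^{3/2}[2\omega(1-\omega)-\omega]$ and $\xi'=O(\delta^{3/2}\omega(1-\omega))$. Hence, for small $\delta$,
\begin{equation}\label{Sig}
\begin{split}
\Sigma&:=-2\alpha_1+(j-1)\alpha_2+(j+1)\alpha_3\\
&=\frac jn\delta\omega(1-\omega)-2\xi'-(j-1)\xi+O(\delta^2\omega)\ge\frac{j-1}2\delta^{3/2}\omega .
\end{split}
\end{equation}

\step2 Let $\ell:=\log\phi$, so that $\Delta\ell=-q-|\nabla\ell|^2$. Consider
$$P:=|\nabla\ell|^2\phi^{2(j-1)/n}Z^{-j}.$$
At infinity $P=O(|x|^\sigma)$ with $\sigma=2-4j+2j(1+\delta)a/m$. Since $a<2n$, for small $\delta$ we have $\sigma<2-4j+4jn/m=2-4n/m<0$. So $P$ attains a positive maximum.

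Inequalities \eqref{Z} are homogeneous under dilations, with $q$ scaling as a potential. We may thus assume that $\nabla\ell=(1,0,\dots,0)$ at the maximum point. Write $t_1=2/n+2e$ and $q=1+D$ there. The equation $\partial_1\log P=0$ gives $\ell_{11}=1/n+je$. By Bochner's formula and
$$|\nabla^2\ell|^2\ge\ell_{11}^2+2\sum_{i>1}\ell_{1i}^2+\frac{(\Delta\ell-\ell_{11})^2}{2n+1},$$
we obtain
$$0\ge\frac12\Delta\log P\ge-\ell_{11}^2+\frac{(q+1+\ell_{11})^2}{2n+1}-\partial_1q-2\ell_{11}-\frac{j-1}n(q+1)-\frac j2\Delta\log Z .$$
Insert \eqref{Z}, use $|t|^2\ge t_1^2$, and expand. Among the terms not containing the $\alpha_i$, those of degree $0$ and $1$ in $(D,e)$ cancel. What remains is
$$0\ge Q(D,e)-\alpha_1qt_1+\frac{j-1}n\alpha_2q+\frac{n(j+1)}4\alpha_3t_1^2,$$
where
$$Q(D,e):=\frac{(D+(j-2n-1)e)^2}{2n+1}+(j-1)(n+1-j)e^2 .$$
The form $Q$ is positive definite. The other terms form a quadratic polynomial in $(D,e)$ with coefficients $O(\delta\omega)$ and constant term $\Sigma/n$. Therefore $0\ge\Sigma/n-C\delta^2\omega^2$. This contradicts \eqref{Sig} for small $\delta$. $\Box$

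\pf{Proof of Proposition~\ref{PH} for $\boldsymbol{\theta=2}$, $\boldsymbol{p>p_*}$}
We extend $v$ to $\R^N$ so that Lemma~\ref{L31} applies. We choose small numbers $\delta$, $\rho$ and $r\ll\rho$, in this order. In $B_\rho$ let $v_1:=v+2-|x|^2/\rho^2\ge1$. Then
$$-\Delta v_1\ge v_1^p-(2M+2p)v_1+2N\rho^{-2}\ge v_1^p-\delta^3v_1^{(p+1)/2}\ge v_1^p/2 .$$
Thus $w:=v_1^{1-p}\le1$ satisfies $\N_0[w]\ge(p-1)(1-\delta^3\sqrt w)$.

Let $\chi_r\in C_0^\infty(B_{4r})$ be a cutoff equal to $1$ in $B_{3r}$, and set
$$h:=I[-\chi_r\Delta v_1]+C_1r^{a-m}(r^2+|x|^2)^{-a/2}.$$
This function is smooth and superharmonic. By \eqref{apr}, $\int_{B_{4r}}(v_1^p-\Delta v_1)\le Cr^{N-2-m}$. The harmonic function $v_1-I[-\chi_r\Delta v_1]$ in $B_{3r}$ is therefore at most $Cr^{-m}$ in $B_{2r}$. For a suitable $C_1=C_1(N,p,a)$, the function $H:=h^{1-p}$ then satisfies $\N_0[H]\ge0$ and
$$H\le\min\{w,r^2\}\ \mbox{ in }B_{2r},\qquad H\asymp r^2\Big(\frac{|x|}r\Big)^{a(p-1)},\quad\N_0[H]\ge\frac{cH}{|x|^2}\ \mbox{ for }|x|\ge\frac\rho2 .$$
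Let $\chi\in C_0^\infty(B_\rho)$ be a cutoff equal to $1$ in $B_{\rho/2}$. Let $\sigma$ be a cutoff equal to $0$ in $B_r$ and to $1$ outside $B_{2r}$. Put
$$W:=\chi^2w+\delta^5\sigma^2H,$$
and let $\tau$ be as in \eqref{Wineq}. At each point $\N_\tau$ is superadditive, by the Cauchy--Schwarz inequality. By Young's inequality,
$$\N_\tau[\chi^2w]\ge\chi^2\N_0[w]-C\tau^{-1}w(|\nabla\chi|^2+|\Delta\chi|),$$
and the same holds for $\sigma^2H$.

In $B_{\rho/2}$ we have $W\ge w$, and so $\delta^3\sqrt w\le\delta\tau$. In $B_{2r}$ we also have $r^{-2}H\le\delta^{-4}\tau^2$. Hence
$$\N_\tau[W]\ge(p-1)(1-\delta\tau)-C\delta\tau\ge(p-1)(1-\tau)\quad\mbox{in }B_{\rho/2}.$$
Outside $B_{\rho/2}$, for small $r$ we have $\tau=\delta^2$ and, since $a(p-1)>2$,
$$\N_\tau[W]\ge c\delta^5(\rho/r)^{a(p-1)-2}-C\delta^{-2}\rho^{-2}\ge p-1 .$$
So Lemma~\ref{L31} applies. As $W^{-1}\ge v^{p-1}$ in $B_r$, it gives \eqref{Hardy} for small $r$. $\Box$

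\section{Proof of Theorem~\ref{T1}: (A) implies (C)}
By scaling, assume that \eqref{P} has a solution $U$ with $T=4$. By Lemma~\ref{L23} and Jensen's inequality, $u_\ep\le U^\ep$. Since $u_\ep$ is nondecreasing in $t$ and $\int_0^{T'}U^\ep dt$ is bounded for $T'<4$, $u_\ep$ exists on $[0,3]$. Write $u:=u_\ep$.

We construct a supersolution for $\mu^\ep$ in $B(x_0,r)$, with $r$ independent of $x_0$ and $\ep$. Then (C) follows from Lemma~\ref{L21} by letting $\ep\to0$. All constants below are independent of $x_0$ and $\ep$.

The function $\int_0^1S(s)\mu\,ds$ is positive and lower semicontinuous. By (H) there is $c_0\in(0,1)$ such that, for every $x_0$, either $\mu\le C_0$ in $B(x_0,2)$ or this function is at least $c_0$ in $B(x_0,2)$. In the first case we apply Lemma~\ref{L22}(i) to $v=1$. We may thus assume that $x_0=0$ and $u(1)\ge c_0$ in $B_1$. Fix $\psi\in C_0^\infty(B_1)$ with $0\le\psi\le c_0/2$ and $\psi=c_0/2$ in $B_{1/2}$.

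\step1 Let $\eta=\eta_0^k$, where $0\le\eta_0\in C_0^\infty(2,3)$, $k\ge\max\{2,p'\}$ and $\int\eta=1$. Set $\bar v:=\int u\eta\,dt\ge u(2)$. Since $\int\eta'=0$ and $\int(u-\bar v)\eta=0$,
$$L\bar v-\bar v^p-\mu^\ep=\int\Big[u^p-\bar v^p-p\bar v^{p-1}(u-\bar v)+(u-\bar v)\frac{\eta'}\eta\Big]\eta\,dt .$$
The first three terms in the bracket add up to at least $c(u+\bar v)^{p-2}(u-\bar v)^2$. This is at least $c|u-\bar v|^p$ if $p\ge2$, and at least $c\min\{|u-\bar v|^p,\bar v^{p-2}(u-\bar v)^2\}$ if $p<2$. Young's inequality gives
\begin{equation}\label{avg}
L\bar v\ge\bar v^p+\mu^\ep-C(1+\bar v)^{(2-p)_+}\ge\tfrac12(\bar v^p+\mu^\ep)-C\quad\mbox{in }\R^N .
\end{equation}
In particular, $\|\bar v\|_{L^p_{uloc}}\le C$ by \eqref{apr}.

\step2 Consider Case~I and let $v:=\bar v-\psi\ge0$. In $B_{1/2}$ we have $v\ge c_0/2$ and $\bar v^p-v^p\ge(c_0/2)\bar v^{p-1}$. Since $p-1>(2-p)_+$, \eqref{avg} yields $Lv+C\ge v^p+\mu^\ep$ in $B_{1/2}$. Lemma~\ref{L22}(i) completes the proof in this case.

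\step3 Consider Case~II. By \eqref{avg}, Proposition~\ref{PH} applies to $\bar v$. Let $B:=B_r$ with $r$ small. Monotone iteration gives a nonnegative $v\in C(\R^N)\cap H^{\theta/2}$ with
$$v=G_B[\min\{v,\bar v\}^p+\mu^\ep].$$
By \eqref{avg} and the maximum principle, $v\le2\bar v+C$. It remains to show that $v\le\bar v$, since $v$ is then the desired supersolution.

Choose $c_1>0$ with $S(t-1)\psi\ge2c_1$ in $B_{1/2}\times[1,2]$. For $1\le t\le2$ put
$$\tilde u:=u-S(t-1)\psi+c_1(t-1),\qquad g:=v-\tilde u,\qquad z:=g_+,\qquad y:=\min\{z,c_1\}.$$
Since $u(t)\ge S(t-1)u(1)$, we have $\tilde u\ge0$. Hence $z\le v$, and $z$ vanishes outside $B$. In $B$ we have $v-u\le g-c_1$, and therefore
$$\partial_tg+Lg=\min\{v,\bar v\}^p-u^p-c_1\le p\bar v^{p-1}(z-c_1)_+-c_1 .$$
We test this with $z+y$ and use $(z-c_1)_+(z+y)\le z^2$. With $Y(t):=\int(z^2/2+yz-y^2/2)\,dx$ we get
$$Y'+\E(z)+\E(y)+c_1\int z\le\int p\bar v^{p-1}z^2 .$$
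Let $X:=\int z^2\ge Y$ and $D:=\E(y)+\int(z+z^{2+\beta})$. By \eqref{Hardy} and $z\le2\bar v+C$,
\begin{equation}\label{ode}
Y'+C^{-1}D\le CX .
\end{equation}
Sobolev's inequality gives $\int y^{2p_*}\le CD^{p_*}$. For small $\sigma>0$ we have $z^2\le C(z+z^{2+\beta})^{1-\sigma}y^{2p_*\sigma}$. By H\"older's inequality,
$$X\le CD^{1+\sigma(p_*-1)},\qquad X\le|B|^{\beta/(2+\beta)}D^{2/(2+\beta)} .$$
Taking geometric means, we find $\tau\in(0,1)$ such that
$$X\le\varrho(r)\min\{D^{1-\tau},D^{1+\tau}\}\le\varrho(r)D,\qquad\mbox{where }\varrho(r)\to0\mbox{ as }r\to0 .$$
For small $r$, \eqref{ode} becomes
$$Y'\le-c\max\big\{(Y/\varrho)^{1/(1-\tau)},(Y/\varrho)^{1/(1+\tau)}\big\}.$$
Whatever its initial value, $Y$ vanishes within time $C\varrho(r)<1$. Thus $v\le\tilde u(2)\le u(2)\le\bar v$ in $B$. $\Box$

\section{Proof of Theorem~\ref{T1}: (B) implies (A)}
The main step is a comparison lemma in which no ordering is assumed on the boundary.
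\begin{lemma}\label{L51}
Assume Case~{\rm I} or {\rm II}. For $c_0\in(0,1]$ and $\Lambda>0$ there is $\delta\in(0,1)$ with the following property. Let $u,v\in C^\infty\cap L^\infty$ satisfy $u\ge0$ and $v\ge-1$ in $\R^N$, and
$$v\ge2c_0,\qquad L(u-v)\le u^p-v^p\qquad\mbox{in }B_2 .$$
Assume that $\|u\|_{L^1_{uloc}}\le\delta$, and that \eqref{Hardy} holds with $u$ in place of $v$ for all $f\in C_0^\infty(\R^N)$. Then $u\le v$ in $B_1$.
\end{lemma}
\pf{Proof} For $0<a\le c_0$ let $z=z_a:=(u-v+a)_+$. Then $z\le u+2$ in $\R^N$ and $z\le u$ in $B_2$.

\step1 In $B_2\cap\{z>0\}$ we have $u>c_0$ and $u-z=v-a$. There
$$u^p-(u-z)^p\le pu^{p-1}z-cu^{p-2}z^2,\qquad v^p-(v-a)^p\ge av^{p-1}.$$
If $z\le u/2$, then $v\ge u/2$. Otherwise $u^{p-2}z^2\ge au^{p-1}/4$. In both cases
\begin{equation}\label{abs}
L(u-v)\le pu^{p-1}z-c(u^{p-2}z^2+au^{p-1}).
\end{equation}
Let $1\le\rho<R\le2$, and let $\chi\in C_0^\infty(B_{(\rho+R)/2})$ be a cutoff equal to $1$ in $B_\rho$. Caccioppoli's inequality reads
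$$\E(\chi z)\le\int\chi^2zL(u-v)+C(R-\rho)^{-N-2}\int_{B_R}(z^2+z).$$
For $\theta<2$, the last term bounds $C\iint(\chi(x)-\chi(y))^2z(x)z(y)|x-y|^{-N-\theta}dx\,dy$, because $\|z\|_{L^1_{uloc}}\le C$. By \eqref{abs} and \eqref{Hardy} with $f=\chi z$,
$$F(\rho):=\int_{B_\rho\cap\{z>0\}}(u^\beta z^2+u^{p-2}z^3+au^{p-1}z)\le C(R-\rho)^{-N-2}\int_{B_R}(z^2+z).$$
The integrand on the left is at least $az^s$ for some $s>2$. In Case~II take $s=2+\beta$. If $p\ge2$ take $s=p+1$. If $3/2<p<2$ take $s=2p-1$ and use
$$z^{2p-1}=(u^{p-1}z)^{2-p}(u^{p-2}z^3)^{p-1}.$$
By Young's inequality, for some $k>0$,
$$F(\rho)\le\tfrac12F(R)+C[a(R-\rho)]^{-k}\int_{B_R}z .$$
The usual iteration over radii \cite[Lemma~6.1]{Gi} removes the term $F(R)/2$. Since $(L(u-v))_+\le pu^{p-1}z$ in $B_2$, it follows, with a larger $k$, that
\begin{equation}\label{mass}
\int_{B_\rho}(L(u-v))_+\le C[a(R-\rho)]^{-k}\int_{B_R}z_a .
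\end{equation}

\step2 Set $R_i:=1+4^{-i}$, $a_i:=c_04^{-i}$ and $Y_i:=\int_{B_{R_i}}z_{a_i}$. Let $f_i$ be the restriction of $(L(u-v))_+$ to $B_{1+4^{-i}/2}$. By (P2), for $\rho\le4^{-i-1}$,
$$u-v+a_i\le C\rho^{-N}Y_i+C\rho^\theta4^{i(N+\theta)}+CIf_i\quad\mbox{in }B_{R_{i+1}}.$$
Take $\rho=b_0^{-i-1}$, with $b_0$ so large that the second term is at most $a_i/4$. For a large $b$, the first term is at most $a_i/4$ whenever $Y_i\le b^{-i-1}$. In that case $z_{a_{i+1}}\le(CIf_i-a_i/4)_+$ in $B_{R_{i+1}}$. The operator $I$ is of weak type $(1,p_*)$. Using \eqref{mass} and enlarging $b$, we obtain
$$Y_{i+1}\le Ca_i^{1-p_*}\|f_i\|_1^{p_*}\le b^{i+1}Y_i^{p_*}\qquad\mbox{if }Y_i\le b^{-i-1}.$$
Choose $A\ge b$ with $A^{p_*-1}\ge b$, and $\delta'\le1/b$ with $bA\delta'^{\,p_*-1}\le1$. For small $\delta$ we have $Y_0\le C\delta\le\delta'$. By induction $Y_i\le\delta'A^{-i}$ for all $i$. Hence $(u-v)_+=0$ in $B_1$. $\Box$

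\pf{Proof that (B) implies (A)}
We apply Lemma~\ref{L22}(ii) and rescale. Then every ball $B(x_0,8)$ carries a supersolution for $\mu$ which is at least $3c_0$ in $B(x_0,6)$, for some fixed $c_0\in(0,1]$. Replace it by $0$ outside $B(x_0,6)$ and mollify. By \eqref{apr}, the resulting function $v_{x_0}\in C_0^\infty$ satisfies
$$Lv_{x_0}\ge v_{x_0}^p+\mu^\ep,\quad v_{x_0}\ge3c_0\quad\mbox{in }B(x_0,5),\qquad\|v_{x_0}\|_p\le C,\qquad\|v_{x_0}\|_\infty\le C_\ep .$$
Also $\sup_x\mu(B(x,1))<\infty$. Except for $C_\ep$, constants are independent of $\ep$, and all are independent of $x_0$. Let $u:=u_\ep$. Since $\partial_tu\ge0$, we have $Lu\le u^p+\mu^\ep$ at each time.

Suppose that, at some time $0<t\le1$,
\begin{equation}\label{boot}
u(t)\le v_{x_0}-c_0/2\quad\mbox{in }B(x_0,1)\quad\mbox{for all }x_0 .
\end{equation}
By monotonicity in time and \eqref{I}, $\|u(t)\|_{L^1_{uloc}}\le Ct$. We claim that $u(t)$ satisfies \eqref{Hardy} for $f\in C_0^\infty(B(x_0,r))$, with uniform $r$ and $\Lambda$.

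In Case~II this follows from Proposition~\ref{PH} applied to $v_{x_0}$. In Case~I let $d:=v_{x_0}-u(t)$. In $B(x_0,1)$ we have $d\ge c_0/2$ and $Ld\ge pu^{p-1}d$. Since $d_-\le u$ and $d_-=0$ in $B(x_0,1)$,
$$Ld_+=Ld+Ld_-\ge pu^{p-1}d-C\ge(pu^{p-1}-C)d_+\quad\mbox{in }B(x_0,1/2).$$
Testing with $f^2/d_+$ and using Picone's inequality $\int(f^2/d_+)Ld_+\le\E(f)$ proves the claim.

Take a periodic smooth partition $\sum\chi_i^2=1$ subordinate to balls of radius $r$. The localization formula (see \cite{FLS}) gives $\sum\E(\chi_if)\le\E(f)+C\int f^2$. Hence $u(t)$ satisfies \eqref{Hardy} for all $f\in C_0^\infty(\R^N)$, with a uniform $\Lambda$.

So there is $T\in(0,1]$, independent of $\ep$, such that Lemma~\ref{L51} applies to $u(t)$ and $v_{x_0}-c_0$ whenever $t\le T$ and \eqref{boot} holds. It improves \eqref{boot} to $u(t)\le v_{x_0}-c_0$. Now \eqref{boot} holds for small $t$, it bounds $u(t)$ by $C_\ep$, and $u$ is continuous with values in $L^\infty$. Therefore $u_\ep$ exists and satisfies \eqref{boot} on $[0,T]$. In particular $\|u_\ep(t)\|_{L^p_{uloc}}\le C$ there.

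By Fatou's lemma, $\liminf_{i\to\infty}u_{1/i}$ is finite a.e.\ and satisfies \eqref{I} with ``$\ge$''. Lemma~\ref{L23} gives (A), and Theorem~\ref{T1} is proved. $\Box$

\pf{Proof of Corollary~\ref{C2}} The first assertion follows from Theorem~\ref{T1} and Lemma~\ref{L22}(ii). The second follows from (C) by taking a Lebesgue number of a cover of the support of $\mu$. $\Box$

\pf{Proof of Corollary~\ref{C3}} Let $s:=\log(1/|x|)$ and $\gamma:=(p-1)A^p$. For $v=|x|^{-m}(A+y(s))$ with $y$ small,
$$|x|^{m+2}(-\Delta v-v^p)=\gamma+by'-y''-\frac d2y^2+O(|y|^3).$$
If $b\ne0$, take $y=-b/(ds)+e/s^2$, with a constant $e$. The right-hand side is then $\gamma+\kappa_*s^{-2}+(O(1)-be)s^{-3}$, where $O(1)$ is bounded independently of $e$ as $s\to\infty$. If $b=0$, take $y=-6/(ds^2)-1/s^3$, which gives $\gamma+\kappa_*s^{-4}+6s^{-5}+O(s^{-6})$. For a suitable $e$ we obtain a supersolution near $0$ when $\kappa\le\kappa_*$. Elsewhere $\mu$ is bounded, so (B$'$) holds.

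Conversely, insert $\zeta=|x|^{m+2-N}\psi(s)$ in (C). With $h:=-(b\psi'+\psi'')/\psi$ we have $\int h\psi\,ds=0$ and
$$\int(\gamma+\kappa s^{-k})\psi\,ds\le\frac{p-1}{p^{p'}}\int(\lambda+h)_+^{p'}\psi\,ds=\int\Big(\gamma+\frac{h^2}{2d}+O(|h|^3+|h|^{p'+3})\Big)\psi\,ds .$$
Take $\psi=\psi_0(s/R)$, where $\psi_0$ is a high power of a nonnegative function in $C_0^\infty(0,\infty)$, and let $R\to\infty$. Then $2d\kappa\int\psi_0s^{-k}$ is at most $b^2\int\psi_0'^2/\psi_0$ if $b\ne0$, and at most $\int\psi_0''^2/\psi_0$ if $b=0$. Logarithmic cutoffs of $s^{k-1}$ give $\kappa\le\kappa_*$. $\Box$

\section{Proof of Theorem~\ref{T2}}
Steps~1 and 2 use only $\theta<N$ and $p>p_H$.

\step1 We construct a decaying unstable supersolution. First we find an integer $d\le N$ with $d>m+\theta$ and
\begin{equation}\label{uns}
p\lambda_d(m)>\lambda_d((d-\theta)/2).
\end{equation}
If $p\le p_S$, take $d=N$. If $p>p_S$, take $d=\lceil2m+\theta\rceil$. Then $s:=m/2$ and $s':=(d-\theta)/4$ satisfy $s\le s'<s+1/4$. Since $\varGamma_\theta$ is increasing and $p\varGamma_\theta(s)=\varGamma_\theta(s+1)$, \eqref{lam} gives
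$$p\lambda_d(m)=2^\theta\varGamma_\theta(s+1)\varGamma_\theta(2s'-s)>2^\theta\varGamma_\theta(s')^2,$$
which is \eqref{uns}.

Write $x=(x',x'')\in\R^d\times\R^{N-d}$ and $w:=\lambda_d(m)^{1/(p-1)}|x'|^{-m}$. Then $Lw=w^p$. By \eqref{uns} and the optimality of Hardy's constant in $\R^d$, there is $f\in C_0^\infty(\R^N)$ with $\E(f)<p\int w^{p-1}f^2$. If $d<N$, take $f$ slowly varying in $x''$.

Let $h:=R\langle x\rangle^{\theta-N}$, which satisfies $Lh\ge0$. We use a concave change of unknown of the type in \cite{BC}:
$$v:=\Phi(w^\ep,h),\qquad\Phi(a,b):=(a^{1-p}+b^{1-p})^{-1/(p-1)}.$$
The function $\Phi$ is concave and increasing, and $\partial_a\Phi=(\Phi/a)^p$. By (P1), $Lv\ge v^p$. Moreover $v$ is smooth with bounded derivatives, and $v\asymp\langle x\rangle^{\theta-N}$. For small $\ep$ and large $R$ we still have $\E(f)<p\int v^{p-1}f^2$.

Apply (P3) with $q=pv^{p-1}$, so that $\kappa<1$. Put $v_0:=\kappa^{1/(p-1)}v$. Then
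\begin{equation}\label{bump}
v_0\asymp\phi\asymp\langle x\rangle^{\theta-N},\qquad L\phi=pv_0^{p-1}\phi,\qquad\mu_0:=Lv_0-v_0^p\ge cv_0^p .
\end{equation}
Testing with $\chi(\cdot/\rho)$, $\rho\to\infty$, shows that $Lv_0\in L^1$. By Liouville's theorem $v_0=I[Lv_0]$. Fubini's theorem then gives $\int\phi Lv_0=\int v_0L\phi$, that is,
\begin{equation}\label{eq}
\int\phi\mu_0=(p-1)\int v_0^p\phi .
\end{equation}

\step2 Let $\Theta$ be smooth and convex, with $\Theta(s)=0$ for $s\le1/2$, $\Theta(s)=s-1$ for $s\ge2$, and $\Theta'^{\,p'}\le C\Theta^{p'-1}$. For $a>0$ let $\zeta_a:=a\Theta(\phi/a)$. It is supported in a ball of radius $Ca^{-1/(N-\theta)}$, and $\phi-a\le\zeta_a\le\phi$. By (P1), $L\zeta_a\le\Theta'(\phi/a)pv_0^{p-1}\phi$. Since $(s\Theta')^{p'}\Theta^{1-p'}\le s+C$ on $\{\Theta>0\}$, we have $J(\zeta_a)\le(p-1)\int v_0^p(\phi+Ca)$. By \eqref{eq},
\begin{equation}\label{near}
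\int\zeta_a\mu_0-J(\zeta_a)\ge-Ca .
\end{equation}

\step3 Now let $p\le3/2$. Then $m\ge2\theta$, and $N-\theta>m$ because $p>p_*$. Let $x_k:=(2^{-k},0,\dots,0)$ for $k\ge1$. The balls $B^k:=B(x_k,2^{-k-2})$ are disjoint. With $y:=(x-x_k)/\ep_k$ set
$$v_k:=\ep_k^{-m}v_0(y),\qquad\phi_k:=\ep_k^{-m}\phi(y),\qquad\mu_k:=\ep_k^{-m-\theta}\mu_0(y),\qquad\zeta^k:=\zeta_{a_k}(y),$$
where $a_k:=\ep_k^{2\theta}$. Since $N-\theta>m\ge2\theta$, we can take $\ep_k\to0$ so fast that $v_k\le2^{-k}$ outside $B^k$ and $\zeta^k$ is supported in $B^k$.

Let $A>1$ and $U_k:=v_k+2At\ep_k^\theta\phi_k$. Note that $v_k^{p-2}\phi_k\le C\ep_k^{-\theta}$. For $t<T$, with $T=T(A)$ small, we have $U_k\le2v_k$ and, by \eqref{bump},
$$\partial_tU_k+LU_k-U_k^p\ge\mu_k+2A\ep_k^\theta\phi_k-CA^2t^2\ep_k^{2\theta}v_k^{p-2}\phi_k^2\ge\mu_k+A\ep_k^\theta\phi_k .$$
Put $U:=\sum_kU_k+Mt$, and require also $MT\le1$. Outside $\bigcup B^k$ we have $U\le3$. In $B^k$ we have $U\le U_k+3$, and hence $U^p\le U_k^p+C_1(v_k^{p-1}+1)$ with $C_1=C_1(p)$. Define
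$$\mu:=\sum_k\big(\mu_k+A\ep_k^\theta\phi_k-C_1v_k^{p-1}\big)_+\one_{B^k}.$$
This function has compact support. It is integrable because $\int_{B^k}\mu\le CA\ep_k^{N-\theta-m}\le CA2^{-k}$. Since $\mu_k\ge cv_k^p$, the expression in parentheses is at least $-C_2$, uniformly in $k$.

Take $M:=C_1+C_2+3^p$. Summing Duhamel's formulas for the $U_k$, we see that $U$ satisfies \eqref{I} with ``$\ge$''. By Lemma~\ref{L23}, (A) holds.

On the other hand, scaling and \eqref{near} give
\begin{align*}
\ep_k^{m+\theta-N}\Big(\int\zeta^k\,d\mu-J(\zeta^k)\Big)&\ge-Ca_k+A\ep_k^{2\theta}\int\phi\zeta_{a_k}-C_1\ep_k^m\int v_0^{p-1}\phi\\
&\ge\ep_k^{2\theta}\Big(A\int\phi\zeta_{a_k}-C\Big),
\end{align*}
where $C$ is independent of $A$ and $k$. Here we used $m\ge2\theta$. Fix $A$ so large that the right-hand side is positive for all large $k$. The supports of $\zeta^k$ shrink to a point, so (C) fails. By Lemma~\ref{L21}, (B) fails too. $\Box$

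\pf{Proof of Corollary~\ref{C1}} If $N\le2$, then $p_*=\infty$. For $N\ge3$, we have $p_H<3/2$ exactly when $N+2\sqrt{N-1}>12$, that is, when $N\ge8$. The assertion follows from Theorems~\ref{T1} and \ref{T2}. $\Box$

\begin{remark}\label{RH}
{\rm Without (H), (B) does not imply (A) when $\theta<N$ and $p>\max\{p_H,3/2\}$. Define $\mu_k$ as above, now with $x_k:=(10k,0,\dots,0)$ and any $\ep_k\to0$. Let
$$\mu:=\sum_k\mu_k\one_{B(x_k,1)}+\one_E,\qquad E:=\R^N\setminus\bigcup_kB(x_k,3).$$
The supersolutions $v_k$ and Lemma~\ref{L22}(i) give (B$'$). Suppose that (A) holds. Since $\int_0^tS(s)\mu\,ds$ has a positive infimum for $t>0$, Step~2 of Section~4 gives (C) for $\mu+c$, with some $c>0$ and some $r<1$. Test it with $\zeta_a((x-x_k)/\ep_k)$, where $a=C(\ep_k/r)^{N-\theta}$. Then \eqref{near} yields $\ep_k^mr^\theta\le C(\ep_k/r)^{N-\theta}$. This is impossible for large $k$, because $m<N-\theta$.}
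\end{remark}

\end{document}
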